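\documentclass[11pt]{amsart}
\usepackage[left=3.3cm,right=3.3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\DeclareMathOperator{\stab}{Stab}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\aut}{aut}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}

\title[A generalization of the Goulden--Jackson formula]
{A generalization of the Goulden--Jackson formula to finite reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goulden and Jackson counted the minimal factorizations of a long cycle where each factor has a given cycle type. The analogous numbers for a Coxeter element in a finite Coxeter group were computed by Krattenthaler and M\"uller, one type at a time. We give a uniform formula for all these numbers, valid in every well-generated complex reflection group. It is a sum over the intersection lattice, and involves only the orders and the Coxeter numbers of parabolic subgroups. We prove it by evaluating a residue on the orbit space in two ways, and we deduce closed formulas for the infinite families.
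\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Goulden and Jackson \cite{gj} counts the factorizations $c=w_1\cdots w_k$ of a long cycle of $\mathfrak S_n$ where the cycle type of each factor is prescribed. If $w_i$ is to have $m_i$ cycles and $\sum_i(n-m_i)=n-1$, their number is
\begin{equation}\label{gjformula}
 n^{k-1}\prod_{i=1}^k\frac{(m_i-1)!}{a_i},
\end{equation}
where $a_i$ is the product of the factorials of the multiplicities of the cycle lengths of $w_i$.

In a finite Coxeter group $W$, long cycles become Coxeter elements and cycle types become orbits in the lattice $\PP(W)$ of intersections of reflecting hyperplanes. Minimal factorizations of a Coxeter element are the same as multichains of noncrossing partitions. Josuat-Verg\`es \cite{jv} generalized Euler numbers by counting the orbits of maximal chains in $\PP(W)$, and proposed to sort noncrossing chains according to these orbits. He carried this out in \cite{jv2} for maximal chains, where all factors are reflections.

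For arbitrary factors, the analogs of \eqref{gjformula} are the {\it decomposition numbers} $F(\OO_1,\dots,\OO_k)$, which count the minimal factorizations where the fixed space of $w_i$ lies in a given orbit $\OO_i$. Every count of noncrossing chains by the ranks or types of the factors is a sum of these numbers. They are known case by case: Krattenthaler and M\"uller \cite{km} found formulas in types $B$ and $D$, and tabulated the exceptional types with the help of a computer. One can also extract them from the character table by the formula of Frobenius.

Uniform expressions were available in special cases. When all factors are reflections the answer is $n!h^n/|W|$, see \cite{bessis,cd,reading}. Ripoll \cite{ripoll} treated the case where one factor has rank two, and Douvropoulos \cite{douv} the case where one factor is arbitrary and the others are reflections. The latter asked for a geometric generalization of \eqref{gjformula}, given uniformly for reflection groups. As far as we know, there was none as soon as two factors have rank at least two.

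In this article we give such a formula. If $W$ is irreducible with Coxeter number $h$, it reads
\begin{equation}\label{intro}
 F(\OO_1,\dots,\OO_k)=\frac1{|W|}\sum_{X\in\PP(W)}(-h)^{\dim X}\,\eta(X)\prod_{i=1}^k\varphi_{\OO_i}(X).
\end{equation}
Here $\eta(X)$ is a product of Coxeter numbers of the parabolic subgroup fixing $X$, and $\varphi_\OO(X)$ is a weighted count of the elements of $\OO$ containing $X$. The formula holds in all well-generated complex reflection groups.

The proof starts from Bessis' theorem \cite{bessis}, which identifies factorizations with intersection points of translated strata of the discriminant. When the translations go to zero the intersection is no longer transverse, and we evaluate it with a vector field tangent to all the strata. The principle is that of Bott's residue formula \cite{bott}. In the real case our vector field is a polynomial in the Euler field of the Frobenius manifold $V/W$, whose powers were studied in \cite{hm}. Zeros of equivariant polynomial maps were related to noncrossing partitions in \cite{arr}, and a geometric proof of \eqref{gjformula} is in \cite{lz}. We make no use of the classification beyond the theorem of Bessis, which has a case-free proof for real groups (see the introduction of \cite{douv}).

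\section{Definitions}

Let $V$ be a Hermitian space of dimension $n$, and $W\subset U(V)$ a finite group generated by $n$ reflections, with no nonzero fixed vector. Such a group is called {\it well-generated}. Finite Coxeter groups are examples after complexification, and the reader may keep to this case. We refer to \cite{bessis} for the facts recalled here.

If $W$ is irreducible, let $d_1\leq\dots\leq d_n$ be its degrees and $h=d_n$ its Coxeter number. A {\it Coxeter element} is an element having an eigenvector of eigenvalue $e^{2i\pi/h}$ outside the reflecting hyperplanes. In the reducible case it is a product of such elements, one for each irreducible factor. Coxeter elements form a conjugacy class, and we fix one of them, $c$.

The elements of $\PP(W)$ are called {\it flats}. They are ordered by reverse inclusion, and $\rk X$ is the codimension of $X$. We denote by $\stab(X)$ the stabilizer of $X$, and by $W_X$ its pointwise stabilizer. For irreducible $W$ we have
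\begin{equation}\label{numerology}
 \prod_j d_j=|W|,\qquad \sum_H |W_H|=nh,
\end{equation}
where $H$ runs over the reflecting hyperplanes. We choose a linear form $\alpha_H$ with kernel $H$.

\begin{defi}
A factorization $c=w_1\cdots w_k$ is {\it minimal} if the reflection lengths of the $w_i$ add up to $n$. If $\OO_1,\dots,\OO_k$ are orbits of flats, the {\it decomposition number} $F(\OO_1,\dots,\OO_k)$ is the number of minimal factorizations with $\fix(w_i)\in\OO_i$ for all $i$.
\end{defi}

This number vanishes unless $\sum\rk\OO_i=n$. It is symmetric in its arguments, since $ww'=w'(w'^{-1}ww')$.

For each flat $X$ there are decompositions
\begin{equation}\label{components}
 W_X=W_1\times\dots\times W_s,\qquad V=X\oplus V_1\oplus\dots\oplus V_s,
\end{equation}
where $W_a$ is irreducible and well-generated on $V_a$. Let $n_a$ be its rank and $h_a$ its Coxeter number. A flat $Y\leq X$ is the sum of $X$ and of the spaces $Y\cap V_a$.

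\begin{defi}
For flats $Y\leq X$, let
\[
 \eta(X,Y)=\prod_{a=1}^s h_a^{\,n_a-\dim(Y\cap V_a)},\qquad \eta(X)=\eta(X,X)=\prod_{a=1}^s h_a^{n_a}.
\]
For a $W$-stable set $\OO$ of flats, let
\[
 \varphi_\OO(X)=\sum_{Y\in\OO,\ Y\leq X}\frac{|W_Y|}{\eta(X,Y)}.
\]
\end{defi}

For example, if $X$ is a set partition then $\eta(X)$ is the product of $b^{b-1}$ over its block sizes $b$.

We will use two known theorems. For the first one, suppose that $W$ is irreducible. The basic invariants give a quotient map $\pi=(f_1,\dots,f_n)$ from $V$ to $M=\C^n$. Let $\varepsilon=(0,\dots,0,1)\in M$. The {\it type} of $\pi(y)$ is the orbit of the smallest flat containing $y$.

\begin{theo}[Bessis]\label{bessisthm}\leavevmode
\begin{enumerate}
\item The equivariant polynomial vector fields on $V$ have a basis $\theta_1,\dots,\theta_n$ over the invariants, with $\theta_j$ homogeneous of degree $h-d_j+1$, such that the matrix $U=(\theta_jf_i)_{i,j}$, seen as a function on $M$, satisfies
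\[ U(x+t\varepsilon)=U(x)+t\,\mathrm{Id}. \]
The polynomial $\det U$ is squarefree, and its pullback to $V$ is a nonzero scalar times $\prod_H\alpha_H^{|W_H|}$.
\item The algebraic multiplicity of $0$ as an eigenvalue of $U(x)$ is the rank of the type of $x$.
\item Let $u_1,\dots,u_k\in\C$ be distinct, and suppose $\sum\rk\OO_i=n$. Then $F(\OO_1,\dots,\OO_k)$ is the number of $x\in M$ such that $x-u_i\varepsilon$ has type $\OO_i$ for all $i$.
\end{enumerate}
\end{theo}

These statements come from Sections 2, 5 and 7 of \cite{bessis}; see also \cite{douv}, which fills some gaps in the proofs. Up to sign and translation, the eigenvalues of $U(x)$ form the image of $(x_1,\dots,x_{n-1})$ under the Lyashko--Looijenga map. So the third point is the trivialization theorem, together with the description of the conjugacy class of each factor.

The second theorem is the duality for complete intersections.

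\begin{theo}[Scheja and Storch \cite{ss}]\label{residue}
Let $R=\C[u_0,\dots,u_k]$, and give positive degrees to the $u_i$ and to variables $z_1,\dots,z_m$. Let $g_j\in R[z]$ be homogeneous of degree $\deg z_j+N$, for $1\leq j\leq m$. Suppose that at $u=0$ their only common zero is $z=0$. Then $B=R[z]/(g_1,\dots,g_m)$ is a finite free $R$-module, and there is an $R$-linear map $\tau:B\to R$, homogeneous of degree $-mN$, such that:
\begin{enumerate}
\item each $R$-linear map $B\to R$ is $f\mapsto\tau(\chi f)$ for a unique $\chi\in B$;
\item if $u$ is such that $J=\det(\partial g_i/\partial z_j)$ vanishes at no common zero of the $g_j$, then $\tau(f)(u)$ is the sum of $f/J$ over these zeros.
\end{enumerate}
\end{theo}

\section{The general method}

Our goal is the following theorem. For a flat $X$, let
\[ \omega(X)=(-1)^{\dim X}\,\eta(\{0\})/\eta(\{0\},X), \]
which is $(-h)^{\dim X}$ when $W$ is irreducible.

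\begin{theo}\label{main}
Let $\OO_1,\dots,\OO_k$ be orbits of flats with $\sum\rk\OO_i\leq n$. Then
\[
 F(\OO_1,\dots,\OO_k)=\frac1{|W|}\sum_{X\in\PP(W)}\omega(X)\,\eta(X)\prod_{i=1}^k\varphi_{\OO_i}(X).
\]
In particular, the sum vanishes when $\sum\rk\OO_i<n$.
\end{theo}

We first dispose of the reducible case.

\begin{prop}
If Theorem~\ref{main} holds for $W'$ and $W''$, it holds for $W'\times W''$.
\end{prop}

\begin{proof}
Each orbit is a product $\OO_i=\OO'_i\times\OO''_i$, and both sides of the formula are the products of the corresponding quantities for $W'$ and $W''$. If the rank condition holds in both factors, we are done. If it fails in one factor, it is a strict inequality in the other. Both quantities vanish in that other factor, so the two sides are zero.
\end{proof}

Until the end of the proof, $W$ is irreducible. The case $Y=V$ of the next identity is due to Chapuy and Douvropoulos \cite{cd}, and we follow their argument.

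\begin{prop}\label{laplace}
For every flat $Y$, we have
\[
 \sum_{X\geq Y}t^{\dim X}\frac{\eta(X)}{\eta(X,Y)}=(t+h)^{\dim Y}.
\]
\end{prop}

\begin{proof}
Let $r_H$ be a normal vector to $H$ with squared norm $|W_H|$, and let $L_X=\sum_{H\supset X}r_Hr_H^*$. By Schur's lemma and \eqref{numerology}, $L_X$ acts on each $V_a$ in \eqref{components} as the scalar $h_a$. Let $\bar r_H$ be the orthogonal projection of $r_H$ on $Y$. Then $\sum_H\bar r_H\bar r_H^*$ is $h$ times the identity of $Y$, and the Cauchy--Binet formula gives
\[
 (t+h)^{\dim Y}=\sum_I t^{\dim Y-|I|}\,\mathrm{Gram}(\bar r_H:H\in I),
\]
where $I$ runs over the sets of hyperplanes whose vectors $\bar r_H$ are independent. Group the terms according to $X=Y\cap\bigcap_{H\in I}H$. The sets attached to $X$ give the bases of $Y\cap X^\perp$ among the $\bar r_H$ with $H\supset X$. By Cauchy--Binet again, their Gram determinants add up to the determinant of $L_X$ on $Y\cap X^\perp=\bigoplus_a(Y\cap V_a)$. This is $\eta(X)/\eta(X,Y)$.
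\end{proof}

Now let us introduce the vector field. Take parameters $u=(u_0,\dots,u_k)$, one more than the number of factors, and define
\[
 p(t)=\prod_{i=0}^k(t-u_i),\qquad v(x)=p(U(x))\,\varepsilon\quad(x\in M).
\]
We give degree $d_j$ to $x_j$ and degree $h$ to each $u_i$. The entry $U_{ij}$ has degree $h+d_i-d_j$, so the $j$th component of $v$ is homogeneous of degree $d_j+kh$.

This field lifts to $V$ in $k+1$ ways. Let $\pi_i(y)=\pi(y)+u_i\varepsilon$ and $q_i(t)=p(t)/(t-u_i)$. Let $g_1,\dots,g_n$ be the coordinates of $q_i(U(\pi_i(y)))\varepsilon$, and put $v^{(i)}=\sum_jg_j\theta_j$. The matrix $U(\pi_i(y))-u_i=U(\pi(y))$ has columns $d\pi_y(\theta_j)$, so
\begin{equation}\label{lift}
 d\pi_i(v^{(i)})=v\circ\pi_i.
\end{equation}
The field $v^{(i)}$ is $W$-equivariant, hence tangent to every flat. Its components are homogeneous of degree $kh+1$ in $(y,u)$.

Recall also the local structure of the quotient. If $X$ is the smallest flat containing $y$, then $W_X$ is the stabilizer of $y$, and $\pi_i$ induces a local isomorphism at $y$ from
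\begin{equation}\label{local}
 V/W_X=X\times V_1/W_1\times\dots\times V_s/W_s
\end{equation}
to $M$. In particular $d\pi_y$ is injective on $X$.

\begin{prop}\label{zeros}
For every value of $u$, we have the following.
\begin{enumerate}
\item If $X$ is the smallest flat containing $y$, the image of $U(\pi(y))$ is $d\pi_y(X)$. The matrix $U(x)$ is diagonalizable for all $x$.
\item On the dense open set where $U$ has distinct eigenvalues, each local eigenvalue function $\mu$ satisfies $v\mu=p(\mu)$.
\item We have $v(x)=0$ if and only if all eigenvalues of $U(x)$ are among the $u_i$. We have $v^{(i)}(y)=0$ if and only if $v(\pi_i(y))=0$.
\end{enumerate}
\end{prop}

\begin{proof}
The values at $y$ of the equivariant polynomial vector fields are exactly the vectors fixed by $W_X$, as one sees by interpolating on the orbit of $y$ and averaging. So the $\theta_j(y)$ span $X$, and the image of $U(\pi(y))$ is $d\pi_y(X)$. Its kernel has dimension $\rk X$, which is the algebraic multiplicity of $0$ by Theorem~\ref{bessisthm}. Translating along $\varepsilon$ gives the same equality for all eigenvalues. This proves the first point.

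The open set in the second point is dense, because $\det U$ is squarefree and monic in $x_n$. The columns of $U$ are tangent to the hypersurface $\det U=0$. After translation, the columns of $U-t$ are tangent to the level set $\mu=t$. So $d\mu\circ U=\mu\,d\mu$. Moreover $d\mu(\varepsilon)=1$, and it follows that $d\mu(p(U)\varepsilon)=p(\mu)$.

By density, we get $v(\tr U^m)=m\tr(U^{m-1}p(U))$ on $M$ for all $m\geq1$. At a zero of $v$ this gives $\sum_\mu\mu^{m-1}p(\mu)=0$, with eigenvalues counted with multiplicity. By the Vandermonde determinant, each $p(\mu)$ vanishes. The converse holds since $U(x)$ is diagonalizable. The last claim follows from \eqref{lift}, as $v^{(i)}(y)\in X$ and $d\pi_y$ is injective on $X$.
\end{proof}

At $u=0$, a zero of $v$ is a point where $U$ is nilpotent, so it is the origin by Theorem~\ref{bessisthm}. Thus Theorem~\ref{residue} applies with $N=kh$ to the components of $v$, and we denote by $B$, $\tau$ and $J$ the resulting objects. It also applies to the restriction of $v^{(i)}$ to any flat $Y$, and we write $B_Y$, $\tau_Y$ and $J_Y$, the index $i$ being understood.

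When the $u_i$ are distinct, let $\lambda_i=p'(u_i)$. For a zero $x$ of $v$, let $X_i$ be a flat in the type of $x-u_i\varepsilon$. By Theorem~\ref{bessisthm} and Proposition~\ref{zeros}, we have $\sum_{i=0}^k\rk X_i=n$.

\begin{prop}\label{jacobian}
Suppose that the $u_i$ are distinct and $v(x)=0$. Let $\pi_i(y)=x$, let $X$ be the smallest flat containing $y$, and let $D(y)$ be the determinant of the differential of $v^{(i)}|_X$ at $y$. Then, for all $Y\leq X$:
\begin{align}
 J_Y(y)&=D(y)\,\lambda_i^{\rk X-\rk Y}\,\frac{\eta(X,Y)}{\eta(X)},\label{jac1}\\
 J(x)&=D(y)\,\lambda_i^{\rk X}\,\frac{|W_X|}{\eta(X)},\label{jac2}\\
 J(x)&=\prod_{j=0}^k\lambda_j^{\rk X_j}\,\frac{|W_{X_j}|}{\eta(X_j)}.\label{jac3}
\end{align}
In particular, all these numbers are nonzero.
\end{prop}

\begin{proof}
The differential of $v^{(i)}$ at $y$ commutes with $W_X$. So it preserves $X$ and acts on each $V_a$ as a scalar $\kappa_a$. The main point is to show that
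\begin{equation}\label{scalar}
 \kappa_a=\lambda_i/h_a.
\end{equation}
Let $\Delta_a$ be the product of the $\alpha_H^{|W_H|}$ over the hyperplanes of $W_a$. We see it as a germ at $x$ on $M$, by \eqref{local}, and we evaluate $v\Delta_a/\Delta_a$ at $x$ in two ways.

For each of these hyperplanes, $v^{(i)}\alpha_H/\alpha_H$ is a polynomial whose value at $y$ is $\kappa_a$. So the first evaluation is $n_ah_a\kappa_a$, by \eqref{numerology}.

For the second, let $m_a$ be the order of vanishing of $\Delta_a(x+t\varepsilon)$ at $t=0$. Since $\prod_a\Delta_a$ is $\det(U-u_i)$ up to a unit, Theorem~\ref{bessisthm} gives $\sum m_a=\sum n_a$. Now $\Delta_a$ has degree $n_ah_a$, and is a polynomial in the basic invariants of $W_a$, which have degree at most $h_a$ and vanish at $x$. Hence $m_a\geq n_a$, and equality holds for all $a$. By Weierstrass preparation, $\Delta_a$ is a unit times a monic polynomial $P_a$ of degree $n_a$ in $x_n$. This polynomial divides $\det(U-u_i)$, and each $\mu-x_n$ is independent of $x_n$. So at generic points near $x$, it is a product of $n_a$ factors $\mu-u_i$, where the eigenvalues $\mu$ tend to $u_i$ at $x$. By Proposition~\ref{zeros}, $vP_a/P_a$ is the sum of the corresponding $q_i(\mu)$, which tends to $n_a\lambda_i$. The unit contributes nothing because $v(x)=0$. This proves \eqref{scalar}, and \eqref{jac1} follows.

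Next, take as local coordinates on $M$ the linear coordinates $z$ of $X$ and the basic invariants $f_{a,j}$ of the groups $W_a$, of degrees $d_{a,j}$. By equivariance, the $V_a$-component of $v^{(i)}$ at $z+\sum_b\xi_b$, with $\xi_b\in V_b$, is $\kappa_a(z)\xi_a+O(|\xi|^2)$, where $\kappa_a(y)=\kappa_a$. So $vf_{a,j}$ is $d_{a,j}\kappa_a(z)f_{a,j}$ plus invariants of degree greater than $d_{a,j}$ in $\xi$. Therefore $dv_x$ preserves $T_i=d\pi_y(X)$ and has determinant $D(y)$ on it. On $\C^n/T_i$ it is triangular with diagonal entries $d_{a,j}\kappa_a$, whose product is $\lambda_i^{\rk X}|W_X|/\eta(X)$. This gives \eqref{jac2}.

Finally, $T_i$ is the image of $U(x)-u_i$. As $U(x)$ is diagonalizable with eigenvalues among the $u_j$, the natural map $\C^n\to\bigoplus_j\C^n/T_j$ is an isomorphism. It commutes with $dv_x$, which gives \eqref{jac3}.
\end{proof}

The next proposition explains where the functions $\varphi_\OO$ come from: they are the values of polynomials of low degree.

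\begin{prop}\label{interpolation}
For each orbit $\OO$ and $0\leq i\leq k$, there is a homogeneous element $\chi_{\OO,i}\in B$ of degree $kh\rk\OO$ such that, when the $u_j$ are distinct,
\[
 \chi_{\OO,i}(x)=\lambda_i^{\rk\OO}\,\varphi_\OO(X_i)
\]
at every zero $x$ of $v$. Its class modulo $(u_0,\dots,u_k)$ does not depend on $i$.
\end{prop}

\begin{proof}
Let $Y\in\OO$. By \eqref{lift}, composition with $\pi_i$ is a graded morphism of $R$-algebras $B\to B_Y$. By Theorem~\ref{residue}, there is a unique $\chi\in B$ such that
\[ \tau(\chi f)=\tau_Y(f\circ\pi_i)\qquad\text{for all }f\in B. \]
It is homogeneous of degree $kh(n-\dim Y)$. Give distinct values to the $u_j$, and choose $f$ equal to $1$ at $x$ and to $0$ at the other zeros. We get
\[
 \chi(x)=\sum_{y\in Y,\ \pi_i(y)=x}\frac{J(x)}{J_Y(y)}.
\]
Fix $y_0$ with $\pi_i(y_0)=x$, and let $X$ be the smallest flat containing it. Each point of the fiber is $w(y_0)$ for $|W_X|$ elements $w$. It lies in $Y$ if and only if $Y'=w^{-1}(Y)$ satisfies $Y'\leq X$. In that case its term is $\lambda_i^{\rk Y}|W_X|/\eta(X,Y')$, by \eqref{jac1} and \eqref{jac2}. Each $Y'\in\OO$ comes from $|\stab(Y)|$ elements $w$. So $\chi_{\OO,i}=\chi/[\stab(Y):W_Y]$ has the required values.

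Since $B$ is free over $R$, these values determine $\chi_{\OO,i}$. The field $v$ is symmetric in the $u_j$, so exchanging $u_0$ and $u_i$ is an automorphism of $B$, and it sends $\chi_{\OO,0}$ to $\chi_{\OO,i}$. This automorphism is the identity modulo $(u_0,\dots,u_k)$.
\end{proof}

\begin{prop}\label{stratum}
Suppose that the $u_j$ are distinct. For a flat $X$, let $G(X)$ be the sum of $1/D(y)$ over the zeros $y$ of $v^{(0)}$ whose smallest flat is $X$. Then $G(X)=(-h/\lambda_0)^{\dim X}$.
\end{prop}

\begin{proof}
The origin is a zero of $v^{(0)}$, so $G(\{0\})=1$. If $Y\neq\{0\}$, then $\tau_Y(1)$ has negative degree and vanishes. By \eqref{jac1}, this means
\[
 \sum_{X\geq Y}\lambda_0^{\dim X}G(X)\,\frac{\eta(X)}{\eta(X,Y)}=0.
\]
These equations determine $G$ by induction on the dimension. By Proposition~\ref{laplace} at $t=-h$, they are satisfied by the announced values.
\end{proof}

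\begin{proof}[Proof of Theorem~\ref{main}]
Let $\rho=\sum\rk\OO_i$, and consider the two polynomials
\[
 I=\tau\Big(\prod_{i=1}^k\chi_{\OO_i,i}\Big),\qquad I_0=\tau\Big(\prod_{i=1}^k\chi_{\OO_i,0}\Big).
\]
They are homogeneous of degree $(\rho-n)kh\leq0$, and they agree at $u=0$ by Proposition~\ref{interpolation}. So $I=I_0$, and both vanish if $\rho<n$. We evaluate them at distinct values of the $u_j$.

Suppose $\rho=n$. A zero $x$ contributes to $I$ only if $\rk X_i\geq\rk\OO_i$ for $1\leq i\leq k$. As the ranks of $X_0,\dots,X_k$ add up to $n$, this forces equality and $X_0=V$. Then $\varphi_{\OO_i}(X_i)$ is $|W_{X_i}|/\eta(X_i)$ if $X_i\in\OO_i$, and zero otherwise. By \eqref{jac3}, the zero $x$ contributes $1$ if $X_i\in\OO_i$ for all $i\geq 1$, and $0$ otherwise. Conversely, any point where $x-u_i\varepsilon$ has type $\OO_i$ for all $i\geq1$ has no other eigenvalue than $u_1,\dots,u_k$, so it is a zero of $v$. Thus $I=F(\OO_1,\dots,\OO_k)$ by Theorem~\ref{bessisthm}. This also holds if $\rho<n$, both sides being zero.

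To compute $I_0$, we replace each zero $x$ by its $|W|/|W_{X_0}|$ preimages under $\pi_0$. Using \eqref{jac2} and then Proposition~\ref{stratum}, we obtain
\begin{align*}
 I_0&=\frac{1}{|W|}\sum_{X}\lambda_0^{\rho-\rk X}\,G(X)\,\eta(X)\prod_{i=1}^k\varphi_{\OO_i}(X)\\
 &=\frac{\lambda_0^{\rho-n}}{|W|}\sum_{X}(-h)^{\dim X}\eta(X)\prod_{i=1}^k\varphi_{\OO_i}(X).
\end{align*}
The theorem follows.
\end{proof}

Applying the theorem to all parabolic subgroups at once gives a statement of a more structural kind. The $\varphi_\OO$ form a basis of the algebra of $W$-invariant functions on $\PP(W)$, by triangularity. It turns out that rank defines a filtration of this algebra, and that decomposition numbers are the structure constants of the associated graded algebra.

\begin{coro}\label{filtered}
Let $\rho=\sum\rk\OO_i$, and write $\varphi_{\OO_1}\cdots\varphi_{\OO_k}=\sum_\OO g_\OO\,\varphi_\OO$. Then $g_\OO=0$ if $\rk\OO>\rho$. If $\rk\OO=\rho$ and $Z\in\OO$, then $g_\OO$ is the number of minimal factorizations of a Coxeter element of $W_Z$ with $\fix(w_i)\in\OO_i$.
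\end{coro}

\begin{proof}
For a flat $Z$, let $\ell_Z(f)$ be the right-hand side of Theorem~\ref{main} for the group $W_Z$, with the product replaced by the restriction of $f$ to $[V,Z]$. The restriction of $\varphi_\OO$ is the sum of the analogous functions of $W_Z$, over the $W_Z$-orbits in $\OO\cap[V,Z]$. So the case $k=1$ of the theorem shows that $\ell_Z(\varphi_\OO)$ is $1$ if $Z\in\OO$, and $0$ otherwise. Hence $g_\OO=\ell_Z(\varphi_{\OO_1}\cdots\varphi_{\OO_k})$ for $Z\in\OO$, and we apply the theorem again.
\end{proof}

\section{The case by case resolution}

We now evaluate the formula. By linearity, it applies to unions of orbits of a given rank.

\subsection{Case of reflections}

Let $W$ be irreducible, and $\mathcal H$ the set of all reflecting hyperplanes. By \eqref{numerology}, we have $\varphi_{\mathcal H}(X)=\rk X$. Let $\OO$ be the orbit of a flat $Y$ of dimension $d$. With $d$ copies of $\mathcal H$, Theorem~\ref{main} and Proposition~\ref{laplace} give
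\begin{equation}\label{primitive}
 F(\OO,\mathcal H,\dots,\mathcal H)=\frac{|\OO|\,|W_Y|}{|W|}\,h^d\sum_{j=0}^d(-1)^j\binom dj(n-j)^d=\frac{h^d\,d!}{[\stab(Y):W_Y]}.
\end{equation}
This is the theorem of Douvropoulos \cite{douv}.

\subsection{The infinite families}

Let $W$ be $\mathfrak S_n$, $G(m,1,n)$ or $G(m,m,n)$, with $m\geq2$. The last two are $B_n$ and $D_n$ when $m=2$. A flat has a set of $j$ vanishing coordinates, the {\it zero block}, and the other coordinates are partitioned into blocks. We have $j=0$ for $\mathfrak S_n$, and $j\neq1$ for $G(m,m,n)$.

The {\it shape} of a flat is $\sigma=(j,\beta)$, where the partition $\beta$ lists the sizes of the other blocks that are not singletons. Let $r$ be the rank of the flat, $\ell$ the length of $\beta$, and $\aut\beta$ the product of the factorials of its multiplicities. We count factorizations by shapes. (A shape is a single orbit, except that it may split in $G(m,m,n)$.)

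Let $\nu=n-1$ for $G(m,m,n)$, and $\nu=n$ otherwise. We write $(x)_q=x(x-1)\cdots(x-q+1)$. Counting the flats of shape $\sigma$ gives
\begin{equation}\label{values}
 \varphi_\sigma(\{0\})=\frac{(n)_{r+\ell}}{\nu^{r}\aut\beta},
\end{equation}
to be divided by $m$ when $W=G(m,m,n)$ and $j>0$. If $r\geq1$, this is $\nu^{1-r}$ times a polynomial in $\nu$. Let $\Lambda(\sigma)$ be the constant term of that polynomial.

When the $i$th factor has shape $(j,\beta)$, give it the weight $t_{i,j}\prod_{b\in\beta}s_{i,b}$, where $t_{i,0}=1$ and the other symbols are indeterminates. Let $s_{0,b}$ be the total weight of the minimal factorizations with $k$ factors in $\mathfrak S_b$, and $t_{0,j}$ the same in $G(m,1,j)$ or $G(m,m,j)$. For $0\leq i\leq k$, let $\Lambda_{i,r}$ be the sum of $\Lambda(\sigma)\,t_{i,j}\prod_{b\in\beta} s_{i,b}$ over the shapes of rank $r$.

\begin{prop}\label{additive}
For $r\geq1$, we have $\Lambda_{0,r}=\Lambda_{1,r}+\dots+\Lambda_{k,r}$.
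\end{prop}

\begin{proof}
Take shapes $\sigma_1,\dots,\sigma_k$ of total rank $r$, and expand $\prod\varphi_{\sigma_i}$ by Corollary~\ref{filtered}. Each coefficient is computed inside $W_Z$, so it depends on the shape of $Z$ and not on $n$. There is no constant term, as the product vanishes at $V$. Evaluating at $\{0\}$ gives an identity of Laurent polynomials in $\nu$, and we take the coefficient of $\nu^{1-r}$. Shapes of rank less than $r$ do not contribute to it. Neither does the product, if two of the $\sigma_i$ have positive rank. It remains to multiply by the weights and sum, noting that the total weight of the factorizations in $W_Z$ is the product of those of its blocks.
\end{proof}

For $0\leq i\leq k$, let $S_i(z)=z+\sum_{b\geq2}s_{i,b}z^b$ and $T_i(z)=\sum_{j\geq1}t_{i,j}z^j$. Let $z_i=z_i(w)$ be the compositional inverse of $S_i$. Below, $\sigma_1,\dots,\sigma_k$ are shapes of positive rank whose ranks add up to that of $W$, and
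\[
 \gamma(\sigma)=\frac{\nu\,(\nu-r-1)_{\ell-1}}{\aut\beta}\quad(\text{for }j=0),\qquad \delta(\sigma)=\frac{(n-r)_\ell}{\aut\beta}.
\]
By Lagrange inversion, $\gamma(\sigma)$ is the coefficient of the weight of $\sigma$ in $[w^r](w/z_i)^\nu$.

\subsection{Case of $A_{n-1}$}

Here $\Lambda(\sigma)=(-1)^{r+\ell-1}(r+\ell-1)!/\aut\beta$, so
\[
 \frac{(-1)^{r-1}}{(r-1)!}\,\Lambda_{i,r}=[z^r]\Big(\frac z{S_i}\Big)^r=[w^r]\frac{wz_i'}{z_i}.
\]
Integrating Proposition~\ref{additive} gives $z_0/w=\prod_{i=1}^k(z_i/w)$. Since $s_{0,n}=\frac1n[w^{n-1}](w/z_0)^n$, we get
\[
 F(\sigma_1,\dots,\sigma_k)=\frac1n\prod_{i=1}^k\gamma(\sigma_i).
\]
This is the formula \eqref{gjformula} of Goulden and Jackson.

\subsection{Case of $B_n$ and $G(m,1,n)$}

The same computation, with the zero blocks included, shows that $T_0(z_0)\,wz_0'/z_0$ is the sum of the series $T_i(z_i)\,wz_i'/z_i$ for $1\leq i\leq k$. A change of variable gives
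\[
 [w^r]\,T_i(z_i)\frac{wz_i'}{z_i}\Big(\frac w{z_i}\Big)^n=[z^r]\,T_i\,\Big(\frac{S_i}z\Big)^{n-r}.
\]
For $i=0$ and $r=n$ this is $t_{0,n}$. So the decomposition number vanishes unless exactly one shape $\sigma_i$ has a zero block, and then
\begin{equation}\label{typeb}
 F(\sigma_1,\dots,\sigma_k)=\delta(\sigma_i)\prod_{q\neq i}\gamma(\sigma_q).
\end{equation}

\subsection{Case of $D_n$ and $G(m,m,n)$}

Now $\Lambda(\sigma)=(-1)^{r+\ell}(r+\ell-2)!/\aut\beta$, divided by $m$ if $j>0$. Let
\[
 E_i(w)=\Big(1+\frac{T_i(z_i)}m\Big)\frac{w^2z_i'}{z_i^2}=1+O(w^2).
\]
For $r\geq2$, we find
\[
 \frac{(-1)^r}{(r-2)!}\,\Lambda_{i,r}=[z^r]\Big(1+\frac{T_i}m\Big)\Big(\frac z{S_i}\Big)^{r-1}=[w^r]E_i.
\]
Hence $E_0=1-k+E_1+\dots+E_k$. Moreover
\[ [w^r]\,E_i\,(w/z_i)^{n-1}=[z^r](1+T_i/m)(S_i/z)^{n-r}, \]
which is $t_{0,n}/m$ for $i=0$ and $r=n$. So the decomposition number vanishes if two shapes have a zero block. If only $\sigma_i$ has one, it is given by \eqref{typeb}, now with $\nu=n-1$. If none has one,
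\[
 F(\sigma_1,\dots,\sigma_k)=m\sum_{i=1}^k\delta(\sigma_i)\prod_{q\neq i}\gamma(\sigma_q)-m(k-1)\prod_{q=1}^k\gamma(\sigma_q).
\]
For $m=2$, the results of the last two subsections are those of \cite{km}. We know of no reference for $G(m,m,n)$ with $m\geq3$.

\subsection{Remaining cases}

In an exceptional group, Equation~\eqref{intro} is a short sum over orbits of flats, and the data can be found in the tables of \cite{ot}. As an example, let us count the factorizations of a Coxeter element of $E_8$ into two factors of type $D_4$. If $X$ lies above $N$ flats of type $D_4$, they belong to a single component of $W_X$, say with Coxeter number $h'$, and $\varphi_{D_4}(X)=192N/h'^4$.
\[
\begin{array}{c|r|r|r||c|r|r|r}
 W_X&\text{flats}&N&\text{term}&W_X&\text{flats}&N&\text{term}\\\hline
 D_4&3150&1&625/6&E_6&1120&45&750\\
 D_4\times A_1&37800&1&-250/3&D_5\times A_2&30240&5&-675/32\\
 D_5&7560&5&-16875/32&E_6\times A_1&3360&45&-150\\
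 D_4\times A_2&50400&1&50/3&D_7&1080&35&-175\\
 D_5\times A_1&45360&5&3375/16&E_7&120&315&-1050\\
 D_6&3780&15&405&E_8&1&3150&525
\end{array}
\]
Each term is the total contribution of an orbit to \eqref{intro}. They add up to $F(D_4,D_4)=5$.

\section{Final remarks}

Let us come back to the orbits of chains studied in \cite{jv}. A chain of noncrossing partitions can be built from the top, each step being a factorization with two factors in a parabolic subgroup. So Theorem~\ref{main} also counts the chains where we prescribe both the orbit of the chain of flats and the orbit of each factor. For a maximal chain $C=(C_0,\dots,C_n)$ in $\PP(W)$, only the case $d=1$ of \eqref{primitive} is needed. By induction, the number of noncrossing chains in the orbit of $C$ is
\[
 \frac1{|\stab(C)|}\prod_{i=1}^n\frac{\eta(C_i)}{\eta(C_i,C_{i-1})},
\]
where each ratio is the Coxeter number of a component of $W_{C_i}$. This should be compared with the hook formulas of \cite{jv2}.

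Our formula is an alternating sum, and it does not show why its value is a nonnegative integer, or when it is zero. It would be interesting to have a uniform version without cancellation. Also, Corollary~\ref{filtered} interprets only the coefficients of top rank in a product of functions $\varphi_\OO$. We do not know a combinatorial meaning for the others.

\end{document}
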